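# EUROPEAN REPRESENTATION OF THE AMERICAN PUT IN THE BLACK–SCHOLES MODEL

Claude

*Autonomous unpublished manuscript*

We construct a European payoff whose Black–Scholes price equals that of the American put throughout the continuation region, for any positive interest rate and volatility and all sufficiently short maturities. For longer maturities the same payoff yields the American price after finitely many successive European valuations. The payoff is unique. It is built from power claims with complex exponents, whose weights involve a holomorphic continuation of the exercise boundary around expiry. As an application we show that the relative excess cost of the cheapest dominating European option is exponentially small in the reciprocal maturity.

**1. Introduction.** The writer of an American option must be ready to pay at a time which somebody else chooses. In the Black–Scholes model this risk can be removed by continuous trading, but price and hedge depend on a free boundary. European claims are much easier to handle. Their price is a Gaussian integral of the payoff, and they can be bought once and held.

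One link between the two kinds of contract is the early exercise premium formula (cf. [18], Section 25). It expresses the American put through European claims of all maturities up to expiry. Approximate static hedges with finitely many maturities are studied in [6].

A closer link was discovered by Jourdain and Martini [13]. They showed that many European prices coincide, in a suitable region, with the price of an American option with a different payoff. Conversely, one may start from the put and ask for a single European payoff $f$ such that:

- (E) the price of $f$ equals the American price in the continuation region;
- (D) the price of $f$ dominates the American price elsewhere.

Roughly speaking, (E) says that $f$ replicates the put statically up to optimal exercise, and (D) that it also covers late exercise.

The evidence so far points in both directions. In [14] a natural family of candidates is ruled out. Christensen, Kallsen and Lenga [5] call the put *representable* if some nonnegative $f$ satisfies (E) and (D). They prove a sufficient criterion and report computations which suggest that it applies. To our knowledge, no payoff satisfying (E) has been shown to exist, for any parameters or maturity. A related question concerns the *cheapest dominating European option* of [4]. Its price is an upper bound for the American one, and the size of the gap was left open (cf. [5], Section 1).

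In this paper we solve problem (E) for short maturities and all parameters. The solution $f$ is unique and is given by a contour integral. It satisfies (D) in a neighborhood of the continuation region. Modifying it deep in the money, we obtain a bounded payoff which dominates everywhere and has relative excess cost $O(e^{-c/T})$ for maturity $T$. For arbitrary maturities, (E) and the local version of (D) hold with the same $f$ if the European valuation is carried out in finitely many steps.

Let us say plainly what is not proved. We do not claim that $f$ is nonnegative or that (D) holds far from the exercise boundary. Representability in the sense of [5] is reduced to an inequality for one specific function, which is not decided here. Nor do we give a numerical value for the range of short maturities.

The method comes from Hubalek, Kallsen and Krawczyk [12]. They solve a linear hedging problem for exponential payoffs $e^{zx}$ and then integrate with respect to a complex measure in $z$. We use this idea in the opposite direction, to recover a payoff from its price. Valuation over a time $\tau$ multiplies $e^{zx}$ by a factor $e^{\kappa(z)\tau}$. If $b(s)$ denotes the logarithmic exercise boundary, the weight of $e^{zx}$ in the early exercise premium should therefore involve

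$$\int e^{-zb(s)-\kappa(z)s}\,ds.$$

Transforms of this type go back to [16]. The difficulty is that the integrand grows like $e^{s|z|^2}$ on vertical lines, where Laplace inversion takes place. It decays if $s$ is moved to the negative half-line. Our main technical result is that this is possible: the exercise boundary, despite its logarithmic singularity, can be continued holomorphically around expiry.

The behavior of $b$ for small *real* times is well understood (cf. [1, 3, 10]). To pass to complex times we combine two boundary conditions so that an integral kernel cancels to leading order. This device is known from first passage problems [2], and a similar combination appears in [3]. Our contour rotations resemble those of [7], and the resulting formula is a relative of the method of images (cf. [15]).

Section 2 treats short maturities and Section 3 arbitrary ones. The continuation of the boundary is carried out in Section 4. Some facts on Gaussian integrals are collected in the Appendix.

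**2. Short maturities.** Consider a put with strike $K$ on a stock without dividends, with interest rate $r>0$ and volatility $\sigma>0$. We measure prices in units of $K$ and time in units of $2/\sigma^2$. The only remaining parameter is $k:=2r/\sigma^2$, and all constants may depend on it. The logarithmic stock price is $X_t=x+(k-1)t+\sqrt2B_t$ with a standard Brownian motion $B$. Put

$$\alpha:=\frac{k-1}2,\qquad \beta:=\frac{k+1}2,\qquad \kappa(z):=(z+\alpha)^2-\beta^2,\qquad \mathcal L:=\partial_x^2+(k-1)\partial_x-k.$$

The price of a European payoff $h$ with time to maturity $\tau$ is

$$P_\tau h(x):=E(e^{-k\tau}h(X_\tau))=\int G(\tau,x-y)h(y)\,dy,\qquad G(t,x):=\frac{e^{-x^2/(4t)-\alpha x-\beta^2t}}{\sqrt{4\pi t}}.$$

For power claims we have

$$P_\tau(e^{z\,\cdot})(x)=e^{zx+\kappa(z)\tau},\qquad z\in\mathbb C. \tag{1}$$

We also use $\Psi(u):=\pi^{-1/2}\int_u^\infty e^{-\xi^2}d\xi$, extended to an entire function, and

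$$\bar G(t,x):=\int_{-\infty}^xG(t,y)\,dy=e^{-kt}\,\Psi\Big(-\frac x{2\sqrt t}-\alpha\sqrt t\Big).$$

Let $g(x):=(1-e^x)^+$ be the put payoff, $v(\tau,x)$ its American price and $C(\tau,x)$ the price of the European call. The following facts can be found in [17] and [18], Section 25.

1. There is a continuous decreasing function $b$ with $b(0)=0$ and $b<0$ on $(0,\infty)$ such that, for $\tau>0$, we have $v(\tau,x)>g(x)$ if and only if $x>b(\tau)$. In this *continuation region* $\mathcal C$ we have $v_\tau=\mathcal Lv$. Moreover, $v(\tau,\cdot)$ is continuously differentiable.

2. The early exercise premium $R(\tau,x):=v(\tau,x)-P_\tau g(x)$ equals
$$R(\tau,x)=k\int_0^\tau\big(e^{-k(\tau-s)}-\bar G(\tau-s,x-b(s))\big)\,ds. \tag{2}$$
By put–call parity this means $v=1-e^x+U^b$, where
$$U^b(\tau,x):=C(\tau,x)-k\int_0^\tau\bar G(\tau-s,x-b(s))\,ds. \tag{3}$$

3. If $\hat b$ is continuous and decreasing on $[0,T]$, with $\hat b(0)=0$, $\hat b<0$ on $(0,T]$ and $U^{\hat b}(\tau,\hat b(\tau))=0$ for $0<\tau\le T$, then $\hat b=b$ on $[0,T]$.

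Solutions of $u_\tau=\mathcal Lu$ are real analytic in $x$, because $e^{\alpha x+\beta^2\tau}u$ solves the heat equation.

Complex times are taken on the Riemann surface of the logarithm. We write

$$\ell(\tau):=-\tfrac12\log(4\pi k^2\tau),\qquad\lambda(\tau):=\Re(\ell(\tau)).$$

The next result is proved in Section 4.

PROPOSITION 2.1. *There are $\varepsilon>0$ and a holomorphic function $a$ on $\Sigma:=\{0<|\tau|<\varepsilon,\ |\arg\tau|<4\}$ such that*

$$b(\tau)=-2\sqrt\tau\,a(\tau)\qquad\text{for }0<\tau<\varepsilon.$$

*On $\Sigma$ we have $\lambda\ge1$, $|\arg a|\le\pi/8$ and*

$$|a-\sqrt\ell\,|\le\frac1{20\sqrt\lambda},\qquad|\tau a'(\tau)|\le\frac1{\sqrt\lambda}. \tag{4}$$

We extend $b$ to $\Sigma$ accordingly and set $m(s):=e^{\alpha b(s)+\beta^2s}$. This function is bounded and tends to $1$ as $|s|\to0$.

Put $\rho:=\varepsilon/2$. Let $\Gamma$ be the path which runs from $0$ along the ray $\arg s=-\pi$ to the circle $|s|=\rho$, and then along this circle, with increasing argument, to the point $\rho$. Denote by $\Pi$ the image of the finite complex measure

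$$\frac{ik}\pi\,m(s)\,e^{-\xi^2-2a(s)\xi}\,d\xi\,\frac{ds}{\sqrt s}\qquad\text{on }\Gamma\times(0,\infty)$$

under the mapping $(s,\xi)\mapsto z=-\alpha-\xi/\sqrt s$.

THEOREM 2.1. *Define*

$$\psi(y):=\Re\int e^{zy}\,\Pi(dz),\qquad f(y):=g(y)+\int_0^y\psi(u)\,du. \tag{5}$$

*Then $f$ is continuous and $|f(y)|\le Me^{y^2/(3\rho)}$ for some $M$. There are $T_0\in(0,\rho/2]$ and $\delta>0$ with $b(T_0)\ge-\delta/4$ such that the following holds.*

1. *$P_\tau f(x)=v(\tau,x)$ for $0<\tau\le T_0$ and $x\ge b(\tau)$.*
2. *$P_\tau f(x)\ge v(\tau,x)$ for $0<\tau\le T_0$ and $x\ge-\delta$.*
3. *$f=0$ on $[0,\infty)$, $f>g$ on $[-\delta,0)$, and*
$$f(y)-g(y)\sim\frac{k\,y^2}{4\log(1/|y|)}\qquad\text{as }y\uparrow0.$$

*If $h$ is measurable and, for some $\tau\le T_0$, we have $P_\tau|h|<\infty$ and $P_\tau h=v(\tau,\cdot)$ on $(b(\tau),\infty)$, then $h=f$ almost everywhere.*

REMARK 2.1. The ray in $\Gamma$ contributes a finite measure on the vertical line $\Re(z)=-\alpha$, as in [12]. The arc contributes exponents with arbitrarily negative real part. This is why we only obtain a Gaussian growth bound for $f$, and why the maturity is restricted.

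THEOREM 2.2. *There are a bounded payoff $\hat f\ge g$ and constants $T_1,c,M>0$ such that, for $0<\tau\le T_1$,*

$$P_\tau\hat f(x)\ge v(\tau,x)\qquad\text{for all }x\in\mathbb R,$$

$$P_\tau\hat f(x)\le(1+Me^{-c/\tau})\,v(\tau,x)\qquad\text{for all }x\ge b(\tau).$$

*In particular, the second bound holds for the infimum of the prices of all dominating European options.*

We turn to the proofs. First we write the slope of the premium as a mixture of prices of power claims. Then we read off the payoff from (1) and determine its sign near the strike.

On $\Gamma$ we have $0\le\Re(1/\sqrt s)\le1/\sqrt\rho$ and $\Re(a(s))>0$. With $y^-:=\max(-y,0)$ it follows that

$$\int|e^{zy}|\,|\Pi|(dz)\le Me^{-\alpha y}\int_0^\infty e^{-\xi^2+\xi y^-/\sqrt\rho}\,d\xi\le M\sqrt\pi\,e^{-\alpha y+(y^-)^2/(4\rho)}. \tag{6}$$

Hence $\psi$ is well defined and continuous. By (1), (6) and Fubini's theorem,

$$P_\tau\psi(x)=\Re\int e^{zx+\kappa(z)\tau}\,\Pi(dz)\qquad\text{for }0<\tau<\rho. \tag{7}$$

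LEMMA 2.1. *For $0<\tau<\rho$ and $x>0$, the right-hand side of* (7) *equals $R_x(\tau,x)$.*

PROOF. Differentiation of (2) gives

$$R_x(\tau,x)=-k\int_0^\tau G(\tau-s,x-b(s))\,ds. \tag{8}$$

For $-\pi\le\arg s\le0$ and $0<|s|\le\rho$ define

$$J(s):=m(s)\int_0^{e^{i\pi/4}\infty}\exp\big(\zeta^2(\tau-s)-\zeta(x-b(s))\big)\,d\zeta.$$

On the ray of integration we have $\Re(\zeta^2(\tau-s))=|\zeta|^2\Im(s)\le0$. We also have $\Re(\zeta b(s))\le0$, because $|\arg(\zeta\sqrt s)|\le\pi/4$ and $|\arg a|\le\pi/8$. The integrand is therefore bounded by $e^{-|\zeta|x/\sqrt2}$. So $J$ is bounded and continuous, and it is holomorphic in the interior of its domain. Lemma A.2, (8) and Cauchy's theorem yield

$$R_x(\tau,x)=-\frac k\pi e^{-\alpha x-\beta^2\tau}\,\Im\int_0^\rho J(s)\,ds=-\frac k\pi e^{-\alpha x-\beta^2\tau}\,\Im\int_\Gamma J(s)\,ds. \tag{9}$$

Fix $s\in\Gamma$ and put $\chi_s:=-\frac12\arg s\in[0,\pi/2]$. We rotate the ray in $J(s)$ from the angle $\pi/4$ to the angle $\chi_s$. To justify this, consider

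$$\chi\mapsto\Re\big(e^{2i\chi}(s-\tau)\big).$$

This function is nonnegative at $\pi/4$, as seen above. At $\chi_s$ it equals $|s|-\tau\cos(2\chi_s)$. This is positive on the arc because $|s|=\rho>\tau$, and on the ray because $\cos(2\chi_s)=-1$. The two angles differ by at most $\pi/4$, so the function is nonnegative between them.

For $\zeta$ in this range of angles we also have $\Re(\zeta x)\ge0$ and $\Re(\zeta b(s))\le-|\zeta b(s)|\cos(3\pi/8)$. The integrand thus decays exponentially in the whole sector, and the rotation is legitimate.

Substituting $\zeta=\xi/\sqrt s$, we obtain

$$e^{-\alpha x-\beta^2\tau}J(s)=\frac{m(s)}{\sqrt s}\int_0^\infty e^{zx+\kappa(z)\tau}\,e^{-\xi^2-2a(s)\xi}\,d\xi$$

with $z=-\alpha-\xi/\sqrt s$. The assertion follows from (9) and the definition of $\Pi$. □

PROPOSITION 2.2. *We have $\psi=0$ on $[0,\infty)$. The function $\varphi:=f-g$ satisfies $P_\tau\varphi(x)=R(\tau,x)$ for $0<\tau<\rho$ and $x\ge b(\tau)$.*

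PROOF. By (7) and Lemma 2.1 we have $P_\tau\psi(x)=R_x(\tau,x)$ for $x>0$. As $\tau\downarrow0$, the left-hand side tends to $\psi(x)$, and the right-hand side tends to $0$ by (8). Hence $\psi$ and $\varphi$ vanish on $[0,\infty)$.

Now $\partial_xP_\tau\varphi=P_\tau\psi$, and both $P_\tau\varphi(x)$ and $R(\tau,x)$ tend to $0$ as $x\to\infty$. So these two functions agree for $x>0$. Both are analytic on $(b(\tau),\infty)$ and continuous at $b(\tau)$, which completes the proof. □

LEMMA 2.2. *We have $\psi(y)\sim ky/(2\log(1/|y|))$ as $y\uparrow0$.*

PROOF. Let $H$ be the function in Lemma A.1. Substitute $w=1/\sqrt s$ and put

$$u(w):=a(w^{-2})+\frac{yw}2.$$

Below, $m$ stands for $m(w^{-2})$. The functions $a$ and $m$ are real on the positive axis. By reflection, (5) therefore reads

$$\psi(y)=-\frac{k}{\pi i}\,e^{-\alpha y}\int m\,H(u(w))\,\frac{dw}{w^2}.$$

The path runs from $-i\infty$ to $i\infty$ along the imaginary axis, with a detour along the right half of the circle $|w|=1/\sqrt\rho$.

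For small $|y|$ there is $s_0\in(0,\rho)$ with $b(s_0)=y$, and $s_0\to0$ as $y\uparrow0$. Put $w_0:=1/\sqrt{s_0}$ and $\lambda_0:=\lambda(s_0)$. Then

$$u(w_0)=0,\qquad\frac{|y|w_0}2=a(s_0)\sim\sqrt{\lambda_0}.$$

For $0\le\Re(w)\le w_0$ we have $\Re(u)\ge yw_0/2$, so $H(u)$ is bounded there. Hence we may shift the path to the line $\Re(w)=w_0$.

On the half-plane $\Re(w)\ge w_0$, (4) gives

$$|u'(w)-y/2|\le\frac2{w_0\sqrt{\lambda_0}}=O(|y|/\lambda_0).$$

Consequently,

$$u(w)=\frac y2(w-w_0)\big(1+O(1/\lambda_0)\big) \tag{10}$$

uniformly on this half-plane. For small $|y|$, the values of $-u$ lie in the sector $|\arg|\le3\pi/4$, where $H$ is bounded. Closing the path to the right shows that the integral of $mH(-u)w^{-2}$ over the line vanishes. By Lemma A.1 we may thus replace $H(u)$ with $\sqrt\pi e^{u^2}$.

Write $w=w_0+2i\eta/|y|=w_0(1+i\eta/a(s_0))$ with $\eta\in\mathbb R$. Then $u^2=-\eta^2(1+O(1/\lambda_0))$ by (10), and dominated convergence yields

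$$\psi(y)=-\frac{2ks_0}{\sqrt\pi\,|y|}\,e^{-\alpha y}\int\frac{m\,e^{u^2}}{(1+i\eta/a(s_0))^2}\,d\eta\sim-\frac{2ks_0}{|y|}=\frac{ky}{2a(s_0)^2}.$$

Finally, $y^2=4s_0a(s_0)^2$ and $a(s_0)^2\sim\frac12\log(1/s_0)$ imply $a(s_0)^2\sim\log(1/|y|)$. □

PROOF OF THEOREM 2.1. The growth bound follows from (6), and statement 1 from Proposition 2.2. By Lemma 2.2 we can choose $\delta>0$ such that $\psi<0$ on $[-\delta,0)$. Integration yields statement 3.

For statement 2 consider

$$Z(\tau,x):=\partial_xP_\tau f(x)+e^x=C_x(\tau,x)+P_\tau\psi(x).$$

It solves $Z_\tau=\mathcal LZ$, and $Z(\tau,b(\tau))=0$ by statement 1 and smooth fit. For $x\le b(\tau)$ we have

$$0\le C_x(\tau,x)=e^x\,\Psi\Big(-\frac x{2\sqrt\tau}-\beta\sqrt\tau\Big)\le\Psi\big(a(\tau)-\beta\sqrt\tau\big),$$

which tends to $0$ as $\tau\downarrow0$. Hence $Z$ extends continuously to the set

$$\{0\le\tau\le T_0,\ -\delta\le x\le b(\tau)\},$$

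with $Z(0,x)=\psi(x)\le0$. Choose $T_0$ so small that $b(T_0)\ge-\delta/4$ and $Z(\tau,-\delta)<0$ for $\tau\le T_0$. By the maximum principle, $Z\le0$ on this set.

So $P_\tau f-g$ decreases on $[-\delta,b(\tau)]$ and vanishes at the right endpoint. Since $v=g$ on this interval, statement 2 follows.

For uniqueness, observe that

$$P_\tau h(x)=G(\tau,x)\int e^{xy/(2\tau)}\,e^{\alpha y-y^2/(4\tau)}h(y)\,dy.$$

The integral is a bilateral Laplace transform which converges everywhere. It is determined by its values on a half-line, and it determines $h$ almost everywhere. □

PROOF OF THEOREM 2.2. Let $\hat f:=f$ on $[-\delta,\infty)$. On $(-\infty,-\delta)$ let $\hat f$ equal the constant $2+\max_{[-3\delta,-\delta]}|f|$. Then $\hat f$ is bounded and $\hat f\ge g$. We show that $P_\tau\hat f\ge g$ for all small $\tau$.

Suppose first that $x\ge-\delta$. We have $\hat f-f\ge1$ on $[-3\delta,-\delta)$. Apply Lemma A.3 to $h=(\hat f-f)1_{(-\infty,-3\delta]}$ and $I=[-2\delta,-\delta]$. For small $\tau$ it gives

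$$P_\tau(\hat f-f)(x)\ge P_\tau1_I(x)-P_\tau|h|(x)\ge0.$$

By Theorem 2.1 we conclude that $P_\tau\hat f(x)\ge g(x)$.

Now let $x<-\delta$. Since $\hat f\ge g+1_{(-\infty,-\delta)}$ and $P_\tau g(x)\ge e^{-k\tau}-e^x$, we have

$$P_\tau\hat f(x)\ge g(x)-k\tau+P_\tau1_{(-\infty,-\delta)}(-\delta).$$

The last term tends to $1/2$ as $\tau\downarrow0$, so the claim holds here as well. Optional sampling, applied to the bounded martingale $e^{-kt}P_{\tau-t}\hat f(X_t)$, yields $P_\tau\hat f\ge v(\tau,\cdot)$.

For the upper bound apply Lemma A.3 to $h=\hat f-f$ and $I=[-\delta/2,-\delta/4]$. For $x\ge b(\tau)\ge-\delta/4$ we obtain

$$P_\tau\hat f(x)-v(\tau,x)=P_\tau h(x)\le Me^{-c/\tau}P_\tau1_I(x)\le\frac{Me^{-c/\tau}}{g(-\delta/4)}\,P_\tau g(x).$$

Since $P_\tau g\le v(\tau,\cdot)$, the proof is complete. □

**3. Arbitrary maturities.** For large $\tau$ the growth bound in Theorem 2.1 does not guarantee that $P_\tau f$ exists. Nevertheless, $f$ determines the American price in the same way if we proceed in steps.

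THEOREM 3.1. *There is a unique continuous function $V$ on $[0,\infty)\times\mathbb R$ which solves $V_\tau=\mathcal LV$ for $\tau>0$ and equals $v$ on $\mathcal C$. It satisfies $V(0,\cdot)=f$. For any $T>0$ there are $N\in\mathbb N$ and $\delta_T>0$ such that the following holds for $0<\tau\le T$.*

1. *$V(\tau,\cdot)=(P_{\tau/N})^Nf$, and each of the $N$ integrals converges absolutely.*
2. *$V(\tau,x)\ge v(\tau,x)$ for $x\ge b(\tau)-\delta_T$.*

COROLLARY 3.1. *The put is representable up to maturity $T$ in the sense of* [5] *if and only if $V\ge g$ on $[0,T]\times\mathbb R$. In this case it is represented by $f$.*

The behavior at expiry has been dealt with in Section 2. Away from expiry we only need a lemma of a standard kind. It is due to [9] for the classical Stefan problem, and we follow the method of [11], Section 3.4.

LEMMA 3.1. *The function $v$ is jointly real analytic near $(\tau_0,1)$ for any $\tau_0>0$.*

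PROOF. *Step 1.* We show that $b$ is analytic on $(0,\infty)$. It is infinitely differentiable there by [3]. In the variable $y=x-b(\tau)\ge0$, the bounded function $v$ therefore solves a parabolic equation with smooth coefficients and boundary data. By the Schauder estimates, its derivatives are continuous up to the boundary and bounded, locally uniformly in $\tau>0$.

The function $U:=v-1+e^x$ satisfies $U_\tau=\mathcal LU-k$ in $\mathcal C$, and $U=U_x=0$ on the boundary. Differentiating along the boundary gives

$$U_\tau=0,\qquad U_{xx}=k,\qquad U_{\tau x}=-kb'\qquad\text{at }x=b(\tau). \tag{11}$$

Hence $W(\tau)(y):=v_\tau(\tau,b(\tau)+y)$ vanishes at $y=0$ and solves

$$W_\tau=W_{yy}+\mathcal N(W),\qquad\mathcal N(h):=\big(k-1-h'(0)/k\big)h'-kh.$$

Let $Y$ be the complex Banach space of $C^1$ functions on $[0,\infty)$ with finite norm $\|h\|_\infty+\|h'\|_\infty$. Then $\mathcal N$ is a continuous polynomial from $Y$ into the bounded continuous functions.

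The Dirichlet heat semigroup $Q_t$ is given by odd reflection and is holomorphic for $|\arg t|<\pi/4$. For such $t$ with $|t|\le1$ we have $\|Q_th\|_Y\le c|t|^{-1/2}\|h\|_\infty$. If $h(0)=0$, we also have $\|Q_th\|_Y\le c\|h\|_Y$. By Duhamel's formula, $Z(t):=W(\tau_1+t)$ solves

$$Z(t)=Q_tW(\tau_1)+t\int_0^1Q_{(1-\theta)t}\,\mathcal N(Z(\theta t))\,d\theta. \tag{12}$$

On a fixed ball, the last term and its Lipschitz constant are $O(|t|^{1/2})$. For small $d$, the right-hand side of (12) is thus a contraction on a ball of bounded holomorphic $Y$-valued functions on $\{0<|t|<d,\ |\arg t|<\pi/4\}$. The same estimate gives uniqueness of bounded solutions on the real interval $(0,d)$. The number $d$ can be chosen locally uniformly in $\tau_1$. So $W$ is analytic, and so is $b'=-W_y(\cdot)(0)/k$.

*Step 2.* With $t=\tau-s$ and $d=x-b(s)$, the integrand in (2) is

$$e^{-kt}\,\Psi\Big(\frac d{2\sqrt t}+\alpha\sqrt t\Big).$$

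By Lemma A.1 it is holomorphic and bounded as long as $t$ is bounded and $|\arg t|,|\arg d|\le\pi/8$. Split the integral in (2) at $\tau_1:=\tau_0/2$, and substitute $s=\tau_1+\theta(\tau-\tau_1)$ in the second part. By Step 1, both parts are holomorphic for $(\tau,x)$ in a complex neighborhood of $(\tau_0,1)$. Since $P_\tau g(x)$ is analytic, the assertion follows. □

PROOF OF THEOREM 3.1. The function $\tilde v:=e^{\alpha x+\beta^2\tau}v$ solves the heat equation in $\mathcal C$. Lemma 3.1 and Cauchy's estimates give

$$|\partial_x^{2n+j}\tilde v(\tau,1)|=|\partial_\tau^n\partial_x^j\tilde v(\tau,1)|\le M^{n+1}n!,\qquad j=0,1,$$

locally uniformly in a complex neighborhood of $(0,\infty)$. Since $n!/(2n)!\le1/n!$, the Taylor series of $\tilde v(\tau,\cdot)$ at $1$ converges for all $x$. Its sum is at most $M(1+|x-1|)e^{M(x-1)^2}$ in modulus.

Multiplying the sum by $e^{-\alpha x-\beta^2\tau}$, we obtain an analytic solution $V$ of $V_\tau=\mathcal LV$ on $(0,\infty)\times\mathbb R$. Analyticity in $x$ shows that $V=v$ on $\mathcal C$ and that no other solution has this property. In particular, $V(\tau,\cdot)=P_\tau f$ for $\tau\le T_0$. Thus $V$ extends continuously to $\tau=0$ with value $f$, and

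$$|V(\tau,x)|\le M_Te^{M_Tx^2}\qquad\text{on }[0,T]\times\mathbb R.$$

Solutions of the Cauchy problem with such growth are unique (cf. [8], Chapter 1). Hence $V(\tau+h,\cdot)=P_hV(\tau,\cdot)$ whenever $h<1/(8M_T)$ and $\tau+h\le T$. This proves statement 1.

For $\tau\le T_0$, statement 2 follows from Theorem 2.1. For $\tau\in[T_0,T]$, the function $V-1+e^x$ vanishes at $b(\tau)$ together with its first derivative in $x$. By (11), its second derivative there equals $k>0$. A compactness argument yields $\delta_T$. □

PROOF OF COROLLARY 3.1. Suppose that $h\ge0$ represents the put. For $\tau<T$, the functions $P_\tau h$ and $V(\tau,\cdot)$ are finite and analytic, and they agree on a half-line. So they agree everywhere. It follows that $V\ge g$, and that $h=f$ almost everywhere by Theorem 2.1.

Conversely, $V\ge g$ implies $f\ge0$. Tonelli's theorem and Theorem 3.1 then give $P_\tau f=V(\tau,\cdot)$ for $\tau\le T$. Hence $f$ satisfies (E) and (D). □

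Theorem 3.1 has a simple financial meaning. The writer of a put in the continuation region spends the premium on a European claim which pays $V(T-T/N,X_{T/N})$ at time $T/N$. Its proceeds buy exactly the next claim of this kind, and the last one pays $f(X_T)$. Up to and including the optimal exercise time, this position has the same value as the put. For $T\le T_0$ one purchase suffices.

**4. The exercise boundary in the complex domain.** It remains to prove Proposition 2.1. We do not continue $b$ directly. Instead we solve an equation for complex times and verify afterwards that its solution is $b$.

The true boundary satisfies $U^b=U^b_x=0$ at $x=b(\tau)$. We look for a curve $\hat b(\tau)=-2\sqrt\tau\,a(\tau)$ which satisfies the single condition

$$U^{\hat b}_x(\tau,\hat b(\tau))-\frac12\sqrt{\frac{\ell(\tau)}\tau}\;U^{\hat b}(\tau,\hat b(\tau))=0. \tag{13}$$

The coefficient is about half the slope of the boundary. This choice makes the linearization of (13) almost a multiplication operator.

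Substitute $s=(1-t)\tau$ in (3) and $y=2\sqrt\tau\,\xi$ in the integrals for $C$ and $C_x$. Since $e^{\ell}=1/(k\sqrt{4\pi\tau})$, the left-hand side of (13) becomes $k\sqrt\tau\,(I_1[a]-I_2[a])$, where

$$I_1[a](\tau):=2e^{\ell-k\tau}\int_0^\infty e^{-(A+\xi)^2}\Big(e^{2\sqrt\tau\xi}-\sqrt\ell\;\frac{e^{2\sqrt\tau\xi}-1}{2\sqrt\tau}\Big)\,d\xi,$$

$$I_2[a](\tau):=\frac12\int_0^1\Big(\frac{e^{-D(t)^2}}{\sqrt{\pi t}}-\sqrt\ell\;\Psi(D(t))\Big)e^{-k\tau t}\,dt$$

and

$$A:=a(\tau)-\alpha\sqrt\tau,\qquad D(t):=\frac{a(\tau)-\sqrt{1-t}\;a((1-t)\tau)}{\sqrt t}-\alpha\sqrt{\tau t}.$$

These expressions make sense for complex $\tau$, and they involve $a$ only on the segment from $0$ to $\tau$. Define

$$\Sigma_n:=\{0<|\tau|<\varepsilon\exp(2^{-n}),\ |\arg\tau|<4+2^{-n}\},\qquad n=0,1,\ldots.$$

DEFINITION 4.1. Let $\Sigma'$ be $\Sigma$ or one of the $\Sigma_n$. A holomorphic function $a$ on $\Sigma'$ is *admissible* if it is real on the positive axis and satisfies (4). We put $\|h\|_{\Sigma'}:=\sup_{\Sigma'}\sqrt\lambda\,|h|$ and $\mathcal Ta:=a+I_1[a]-I_2[a]$.

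LEMMA 4.1. *If $\varepsilon$ is small enough, the following holds for every such $\Sigma'$. For admissible $a$, the function $\mathcal Ta$ is holomorphic and real on the positive axis. Moreover,*

$$\|\mathcal T\sqrt\ell-\sqrt\ell\,\|_{\Sigma'}\le\frac1{40},\qquad\|\mathcal Ta-\mathcal T\tilde a\|_{\Sigma'}\le\frac14\|a-\tilde a\|_{\Sigma'}$$

*for admissible $a,\tilde a$.*

PROOF. All error terms refer to $\varepsilon\to0$ and are uniform in $\tau$ and in admissible $a$. Note that $\lambda\to\infty$, that $|\tau|$ is exponentially small in $\lambda$ and that $|\Im(\ell)|\le5/2$. By (4),

$$a=\sqrt\lambda\,\big(1+O(1/\lambda)\big),\qquad|\ell-a^2|\le\tfrac1{10}+o(1). \tag{14}$$

*Step 1.* The term $I_1[a](\tau)$ depends on $a$ only through the number $a(\tau)$. Extract the factor $e^{-A^2}=e^{-a^2+o(1)}$ and substitute $\xi=\eta/\sqrt\lambda$. The remaining integrand tends to $e^{-2\eta}(1-\eta)$, locally uniformly in $\eta$. It is bounded by a multiple of $(1+\eta)e^{-\eta}$, and its limit has integral $1/4$.

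Differentiation with respect to $a(\tau)$ adds the factor $-2(A+\xi)$, and the same argument applies. Therefore

$$\sqrt\lambda\,I_1[a]=\tfrac12e^{\ell-a^2}+o(1),\qquad\frac{\partial I_1[a]}{\partial a(\tau)}=-e^{\ell-a^2}+o(1). \tag{15}$$

*Step 2.* The numerator in $D(t)$ equals

$$\int_{1-t}^1\theta^{-1/2}\big(\tfrac12a(\theta\tau)+\theta\tau a'(\theta\tau)\big)\,d\theta.$$

We have $\lambda(\theta\tau)=\lambda+\frac12\log(1/\theta)\ge\lambda$. By (4) and (14), the bracket equals $\frac12\sqrt{\lambda(\theta\tau)}\,(1+O(1/\lambda))$. It follows that

$$D(t)=\tfrac12\sqrt{\lambda t}\;n(t)\big(1+O(1/\lambda)\big),\qquad n(t):=\frac1t\int_{1-t}^1\Big(\frac1\theta+\frac{\log(1/\theta)}{2\lambda\theta}\Big)^{1/2}d\theta.$$

Here $1\le n(t)\le1+ct$ with an absolute constant $c$. For small $\varepsilon$ we conclude that $\Re(D)>0$ and, using Lemma A.1,

$$|e^{-D^2}|+|\Psi(D)|\le2e^{-\lambda t/5},\qquad\Big|\sqrt\ell-\frac{2D}{\sqrt t}\Big|\le c\sqrt\lambda\,\Big(t+\frac1\lambda\Big). \tag{16}$$

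These bounds show that $\mathcal Ta$ is holomorphic. It is clearly real on the positive axis. Substituting $t=\eta/\lambda$ and using dominated convergence, we get

$$\sqrt\lambda\,I_2[a]=\frac12\int_0^\infty\Big(\frac{e^{-\eta/4}}{\sqrt{\pi\eta}}-\Psi(\sqrt\eta/2)\Big)d\eta+o(1)=\frac{2-1}2+o(1).$$

The function $\sqrt\ell$ is admissible, so this and (15) prove the first estimate.

*Step 3.* Admissible functions form a convex set. Put $h:=a-\tilde a$. At any point of the segment from $\tilde a$ to $a$, the derivative of $I_2$ in direction $h$ is

$$\frac12\int_0^1\Big(\sqrt\ell-\frac{2D}{\sqrt t}\Big)\frac{e^{-D^2}}{\sqrt{\pi t}}\Big(h(\tau)-\sqrt{1-t}\;h((1-t)\tau)\Big)e^{-k\tau t}\,dt.$$

The last bracket is at most $2\|h\|_{\Sigma'}/\sqrt\lambda$ in modulus. By (16), the whole expression is bounded by a multiple of

$$\|h\|_{\Sigma'}\int_0^1\Big(t+\frac1\lambda\Big)\frac{e^{-\lambda t/5}}{\sqrt t}\,dt=O(\lambda^{-3/2})\,\|h\|_{\Sigma'}.$$

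By (14) and (15), the derivative of $a+I_1[a]$ in direction $h$ is at most $(e^{1/10}-1+o(1))|h(\tau)|$ in modulus. Since $e^{1/10}-1<1/4$, integration along the segment gives the second estimate. □

Lemma 4.1 does not control the derivative of $\mathcal Ta$, which enters the definition of admissibility. We recover it from Cauchy's estimate, giving up a little of the domain in each step.

LEMMA 4.2. *For small $\varepsilon$ there is an admissible $a$ on $\Sigma$ with $\mathcal Ta=a$.*

PROOF. Put $a_0:=\sqrt\ell$, so that $|\tau a_0'|\le1/(4\sqrt\lambda)$. Suppose that $a_0,\ldots,a_n$ are admissible on $\Sigma_n$, and define $a_{n+1}:=\mathcal Ta_n$ there. By Lemma 4.1 and induction,

$$\|a_{n+1}-a_n\|_{\Sigma_n}\le\frac{4^{-n}}{40}.$$

In the variable $\log\tau$, the disc of radius $2^{-n-1}$ around a point of $\Sigma_{n+1}$ lies in $\Sigma_n$. On this disc $\sqrt\lambda$ varies by a factor of at most $2$. Cauchy's estimate yields

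$$\|\tau(a_{n+1}-a_n)'\|_{\Sigma_{n+1}}\le2^{n+2}\,\frac{4^{-n}}{40}.$$

Summing these bounds, we obtain

$$\|a_{n+1}-a_0\|_{\Sigma_{n+1}}\le\frac1{30},\qquad\|\tau a_{n+1}'\|_{\Sigma_{n+1}}\le\frac14+\frac15.$$

So $a_{n+1}$ is admissible on $\Sigma_{n+1}$, and the induction continues. On $\Sigma$ the sequence converges to an admissible function, which is a fixed point by Lemma 4.1. □

PROOF OF PROPOSITION 2.1. Take $a$ from Lemma 4.2. For small $\varepsilon$ we have $\lambda\ge1$ and, by (14), $|\arg a|\le\pi/8$. On $(0,\varepsilon)$ put $\hat b:=-2\sqrt\tau\,a$. This function is negative, tends to $0$ at $0$ and satisfies (13). Its derivative $\hat b'=-(a+2\tau a')/\sqrt\tau$ is negative. For small $\varepsilon$, (4) gives

$$\big|\hat b'+\sqrt{\ell/\tau}+k-1\big|\le\frac3{\sqrt{\tau\ell}}. \tag{17}$$

We show that $U:=U^{\hat b}$ vanishes for $x\le\hat b(\tau)$. By (3), $U$ and $U_x$ are continuous for $\tau>0$ and decay rapidly as $x\to-\infty$. Since $\hat b$ is decreasing, $U$ is smooth and solves $U_\tau=\mathcal LU$ for $x<\hat b(\tau)$.

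Let $\|\cdot\|$ denote the norm in $L^2(-\infty,\hat b(\tau))$ and put $q(\tau):=\|U(\tau,\cdot)\|^2$. Integrate by parts on $(-\infty,\hat b(\tau)-\eta)$, let $\eta\downarrow0$ and use (13). This gives

$$q'=\big(\hat b'+\sqrt{\ell/\tau}+k-1\big)U(\tau,\hat b)^2-2\|U_x\|^2-2kq.$$

Now $U(\tau,\hat b)^2\le2\|U\|\,\|U_x\|$. In view of (17),

$$q'\le\frac6{\sqrt{\tau\ell}}\|U\|\,\|U_x\|-2\|U_x\|^2\le\frac9{2\tau\ell}\,q.$$

Since $\ell'=-1/(2\tau)$, the function $\ell^9q$ is nonincreasing.

On the other hand, $\bar G(t,x)\le e^x$, and $C(\tau,x)\le e^xC(\tau,0)\le c\sqrt\tau\,e^x$ for $x\le0$. By (3) it follows that

$$|U(\tau,x)|\le c\sqrt\tau\,e^{x-\hat b(\tau)}\qquad\text{for }x\le\hat b(\tau).$$

Hence $q(\tau)=O(\tau)$, and $\ell^9q\to0$ as $\tau\downarrow0$. We conclude that $q=0$.

In particular, $U^{\hat b}(\tau,\hat b(\tau))=0$ on $(0,\varepsilon)$. The uniqueness statement in fact 3 of Section 2 shows that $\hat b=b$. □

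## APPENDIX: GAUSSIAN INTEGRALS

LEMMA A.1. *The entire function $H(u):=\int_0^\infty e^{-\xi^2-2u\xi}\,d\xi$ satisfies*

$$H(u)=\sqrt\pi\,e^{u^2}\Psi(u),\qquad H(u)+H(-u)=\sqrt\pi\,e^{u^2}.$$

*It is bounded on every half-plane $\Re(u)\ge-M$ and on the sector $|\arg u|\le3\pi/4$. Moreover, $|\Psi(u)|\le\frac12|e^{-u^2}|$ for $\Re(u)\ge0$.*

PROOF. The identities follow by completing the square. The inequality $|H(u)|\le H(\Re(u))$ gives the bound on half-planes and, since $H(0)=\sqrt\pi/2$, the estimate for $\Psi$. For $\pi/2\le|\arg u|\le3\pi/4$, use the second identity and $\Re(u^2)\le0$. □

LEMMA A.2. *For $d>0$ and real $t\ne0$ we have*

$$\frac1\pi\,\Im\int_0^{e^{i\pi/4}\infty}e^{\zeta^2t-\zeta d}\,d\zeta=1_{\{t>0\}}\,\frac{e^{-d^2/(4t)}}{\sqrt{4\pi t}}.$$

PROOF. If $t<0$, rotate the ray to the positive real axis, where the integral is real. If $t>0$, rotate it to the imaginary axis. The left-hand side then becomes $\pi^{-1}\int_0^\infty e^{-\omega^2t}\cos(\omega d)\,d\omega$, which equals the right-hand side. □

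LEMMA A.3. *Let $y_1<y_2<y_3$ and $I:=[y_2,y_3]$. Suppose that $h$ is measurable, vanishes on $(y_1,\infty)$ and satisfies $|h(y)|\le M_0e^{M_0y^2}$. Then there are $c,M>0$ such that*

$$P_\tau|h|(x)\le Me^{-c/\tau}P_\tau1_I(x)$$

*for all $x\ge y_3$ and all sufficiently small $\tau$, uniformly in $x$.*

PROOF. For $y\le y_1$, $y'\in I$ and $x\ge y_3$ we have $(x-y)^2\ge(x-y')^2+(y_2-y)^2$. Consequently,

$$G(\tau,x-y)\le G(\tau,x-y')\exp\Big(|\alpha|(y_3-y)-\frac{(y_2-y)^2}{4\tau}\Big).$$

Multiply by $|h(y)|$, integrate over $y\le y_1$ and average over $y'\in I$. For small $\tau$ the integral in $y$ is $O(e^{-c/\tau})$ with $c=(y_2-y_1)^2/8$. □
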